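\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Sq}{Sq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
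\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Algebraic $K$-theory of diagrams]{Algebraic $K$-theory of diagrams by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grayson defined relative $K$-groups of an exact functor by generators and relations and proved their long exact sequence without homotopy theory. We do the same for a map between arbitrary small diagrams of exact categories, and we show that the resulting groups are the homotopy groups of the homotopy limits of $K$-theory. The generators are families of binary multicomplexes with three terms in each direction.
\end{abstract}

\subjclass[2020]{19D99, 19D10}
\keywords{algebraic K-theory, binary complexes, homotopy limits, generators and relations}
\maketitle

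\section*{Introduction}

Building on Nenashev's description of $K_1$ \cite{Nen}, Grayson \cite{G12} presented the higher $K$-groups of an exact category in terms of acyclic binary multicomplexes. In \cite{G13} he defined groups of the same kind for an exact functor $F:\cM\to\cN$. His main theorem, proved by algebra alone, is the exactness of a sequence
\[ K_1\cM\to K_1\cN\to K_0\Om[F]\to K_0\cM\to K_0\cN, \]
which then extends indefinitely to the left. Turner \cite{Tur} has since identified Grayson's groups with the homotopy groups of the homotopy fiber of $KF$.

A homotopy fiber is the simplest homotopy limit. Many others occur in $K$-theory: homotopy fixed points, totalizations arising from descent, limits of towers, and cohomology of spaces with coefficients in $K$-theory. This paper extends the theorems of Grayson and Turner to all of them. Let $\cN$ be a diagram of exact categories indexed by any small category $I$. We place no condition on the exact categories, and we also allow complicial exact categories with weak equivalences. We construct a category of \emph{binary cocycles}, and from it groups $H_n(\cN)$ given by generators and relations, with relative groups $H_n[F]$ for a map $F:\cM\to\cN$ of diagrams. We prove the following.
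\begin{enumerate}
\item There is a long exact sequence
\[ \dots\to H_{n+1}(\cN)\to H_n[F]\to H_n(\cM)\to H_n(\cN)\to\dots\to H_0(\cN). \]
The proof uses no homotopy theory.
\item For $n\ge0$ we have $H_n(\cN)\cong\pi_n\holim_{i\in I}K\cN_i$, and likewise for the relative groups.
\item The entire homotopy limit, also for nonconnective $K$-theory, is the $K$-theory of an explicit localization of the category of cocycles, formed as a telescope.
\item Cocycles with three terms in each binary direction suffice. For complicial categories in general, two terms do not.
\end{enumerate}

The idea is to treat a binary complex as a path from its top to its bottom, and to build homotopy coherent systems out of such paths. Each direction then contributes an unwanted summand, coming from the diagonal complexes. To remove infinitely many of these summands at once, we rewrite the diagram in terms of cubes whose directions are labelled consistently throughout.

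Several ingredients have predecessors. Kasprowski and Winges adapted binary complexes to stable $\infty$-categories and showed how to shorten them \cite{KW19,KW20}; see also \cite{Ko}. Our Lemma \ref{delay} and Section \ref{shortsec} are variations on their constructions. We use the theorem that $K$-theory commutes with products, due to them and to Carlsson \cite{Car}. Ramzi, Sosnilo and Winges \cite{RSW} proved that every spectrum is the $K$-theory of some stable $\infty$-category, so the point of (3) is that the category is written down directly from the diagram. Limits of towers are treated by Efimov \cite{Ef}, and towers of localizations in \cite{Tow}. The tower argument in Section \ref{towersec} is of that kind, and we claim no novelty for it in isolation.

Only (1) is elementary; the other statements use the standard theorems of higher $K$-theory. Our generators differ slightly from those of \cite{G13} even for a single functor, so we do not address the conjecture of that paper in its original formulation. Its counterpart for our generators is Lemma \ref{square}.

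\section{Basic constructions}

By a \emph{complicial category} we mean a small complicial exact category with weak equivalences, as in \cite[\S3.2]{Sch}. It carries a biexact action of the bounded complexes of finitely generated free abelian groups, and hence has shifts $X[1]$ and mapping cones. Inverting its weak equivalences gives a triangulated category $\cT\cC$. The group $K_0\cC=K_0\cT\cC$ is generated by the objects, with relations from short exact sequences and weak equivalences. Since $[X[1]]=-[X]$, every element is the class of an object. Functors between complicial categories are required to be exact, to preserve weak equivalences, and to commute with the action. We identify all the zero objects of a category.

An arbitrary exact category is always replaced by the complicial category of bounded complexes in it, with quasi-isomorphisms as weak equivalences. By the Gillet--Waldhausen theorem this does not change its $K$-theory \cite[\S3.2]{Sch}.

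An object is \emph{acyclic} if it is weakly equivalent to $0$. A finite complex $X^0\to X^1\to\cdots$ of objects of $\cC$ has a total object, formed by iterated mapping fibers and filtered with subquotients $X^a[-a]$. We call the complex \emph{acyclic} if its total object is. Weak equivalences and short exact sequences are examples.

\begin{definition}
A \emph{path} $X$ in $\cC$ from $X_0$ to $X_1$ consists of the two \emph{ends} $X_0,X_1$, objects $X^1,X^2,\dots$ that are almost all zero, and for each $\eps\in\{0,1\}$ an acyclic complex
\[ X_\eps\xrightarrow{u_\eps}X^1\xrightarrow{d_\eps}X^2\xrightarrow{d_\eps}\cdots, \]
called its \emph{$\eps$-complex}. The ends have degree $0$. The path has \emph{length at most $k$} if $X^a=0$ for $a>k$. Paths form a complicial category $P\cC$, with exact sequences and weak equivalences defined entrywise. We write $\partial_\eps X=X_\eps$.
\end{definition}

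The constant path $sA$ has $X_0=X_1=X^1=A$, $u_\eps=1$, and length at most $1$. A \emph{loop} is a path with zero ends, that is, an acyclic binary complex. Let $B^q\cC$ be the category of loops and $C^q\cC$ the category of finite acyclic complexes in degrees $\ge1$. The functor $\Delta:C^q\cC\to B^q\cC$ repeats the differential. It is split by the functor $\top$ that retains $d_0$.

For a finite set $S$, let $P^S\cC$ be the result of applying $P$ once for each element of $S$. Its objects are commutative multi-indexed diagrams in which every line in every direction is a path, so the order of the directions is immaterial. We write $\partial_j^\eps$ for the ends in direction $j$.

\begin{definition}\label{relative}
For $F_0,F_1:\cM\to\cN$, let $\Eq(F_0,F_1)$ be the category of pairs $(M,X)$, where $M\in\cM$ and $X$ is a path from $F_0M$ to $F_1M$.

For $F:\cM\to\cN$, let $B[F]=\Eq(F\,\mathrm{pr}_0,F\,\mathrm{pr}_1)$. Its objects are triples $(M_0,M_1,X)$ with $X$ a path from $FM_0$ to $FM_1$. Let $C[F]$ be the category of objects $M$ equipped with a finite acyclic complex $FM\to X^1\to X^2\to\cdots$. There is again a functor $\Delta:C[F]\to B[F]$ split by $\top$, and following \cite{G13} we put
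\[ K_0\Om[F]=\coker(K_0C[F]\to K_0B[F]). \]
\end{definition}

Let $K_0\Om^n\cC$ be the quotient of $K_0(B^q)^n\cC$ by the objects that are diagonal in one of the $n$ directions. Define $K_0\Om[\Om^nF]$ as the analogous quotient of $K_0\Om[(B^q)^nF]$. These quotients are the natural direct summands cut out by the $n$ commuting idempotents $1-\Delta\top$. Note that $K_0\Om[0\to\cC]=K_0\Om\cC$, and that $(M_0,M_1)\mapsto[M_0]-[M_1]$ identifies $K_0\Om[\cC\to0]$ with $K_0\cC$.

\begin{definition}
Let $J$ be a subset of $\NN=\{1,2,\dots\}$. The category $\square_J$ has as objects the finite subsets of $J$. An arrow $S\to T$ exists only when $S\subseteq T$, and is a function $T\setminus S\to\{0,1\}$; composition is union of functions. A \emph{cubical diagram} $N$ is a functor $S\mapsto N^S$ from $\square_J$ to complicial categories. Thus for $j\notin S$ there are two functors $\delta_j^0,\delta_j^1:N^S\to N^{S\cup j}$, and those for different $j$ commute.
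\end{definition}

Section \ref{shapesec} converts diagrams of any shape into cubical ones.

\begin{definition}
A \emph{binary cocycle} $V$ in $N$ is a family of objects $V_S\in P^SN^S$, one for each finite $S\subseteq J$, such that
\[ \partial_j^\eps V_{S\cup j}=\delta_j^\eps V_S\qquad(j\notin S,\ \eps=0,1). \]
Cocycles form a complicial category $LN$, with exact sequences and weak equivalences defined entrywise.
\end{definition}

The entries of $V_S$ lying over an end are prescribed by the $V_{S'}$ with $S'\subsetneq S$. So a cocycle is specified by the remaining entries together with maps. Consequently, a construction that commutes with the $\partial_j^\eps$ and $\delta_j^\eps$ up to coherent natural isomorphisms gives a functor on cocycles. This applies to shifts and cones. It also applies to the direct sum of a \emph{locally finite} family of cocycles, meaning one with only finitely many members nonzero at each $S$.

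\begin{definition}
Let $D_jN$ be the category of cocycles $V$ such that $V_S=0$ for $j\notin S$, and $V_S$ has $d_0=d_1$ in direction $j$ for $j\in S$. Equivalently, $D_jN$ is $L$ of the diagram $S\mapsto C^qN^{S\cup j}$ on $\square_{J\setminus j}$. Put $DN=\prod_jD_jN$, and let $\Delta:DN\to LN$ send $(Y_j)$ to the locally finite sum $\bigoplus_jY_j$. Cocycles in the image of $\Delta$ are \emph{diagonal}. For $n\ge0$ and a map $F:M\to N$ of cubical diagrams, define
\begin{align*}
H_n(N)&=\coker\bigl(K_0\Om^nDN\to K_0\Om^nLN\bigr),\\
H_n[F]&=\coker\bigl(K_0\Om[\Om^nDF]\to K_0\Om[\Om^nLF]\bigr).
\end{align*}
\end{definition}

For example, $H_0(N)$ has one generator $[V]$ for each cocycle. The relations are $[V]=[V']+[V'']$ for each short exact sequence, $[V]=[V']$ for each weak equivalence, and $[V]=0$ for each diagonal $V$.

We now state the main results. Their proofs begin in Section \ref{pathsec}.

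\begin{theorem}\label{exact}
For every map $F:M\to N$ of cubical diagrams there is a natural long exact sequence
\[ \dots\to H_{n+1}(M)\to H_{n+1}(N)\to H_n[F]\to H_n(M)\to H_n(N)\to\cdots, \]
ending with $H_0(M)\to H_0(N)$.
\end{theorem}

Let $K$ denote connective $K$-theory, and let $\bK$ denote either connective or nonconnective $K$-theory. In the connective case, homotopy limits and fibers are formed in connective spectra, which does not affect $\pi_n$ for $n\ge0$. We write $\holim\bK N$ for the homotopy limit over $\square_J$.

\begin{theorem}\label{compare}
Let $F:M\to N$ be a map of cubical diagrams.
\begin{enumerate}
\item There is a natural split epimorphism $\gamma:\bK LN\to\holim\bK N$, and for every $q$ the sequence
\[ \pi_q\bK DN\xrightarrow{\Delta}\pi_q\bK LN\xrightarrow{\gamma}\pi_q\holim\bK N\to0 \]
is exact.
\item For $n\ge0$ there are natural isomorphisms
\[ H_n(N)\cong\pi_n\holim KN,\qquad H_n[F]\cong\pi_n\fib(\holim KM\to\holim KN). \]
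They carry the sequence of Theorem \ref{exact} to the long exact homotopy sequence, up to sign.
\item Let $L^\natural N$ be the colimit of $LN\xrightarrow{E}LN\xrightarrow{E}\cdots$, where $E$ is the functor of Lemma \ref{projector}. Then $\bK L^\natural N\simeq\holim\bK N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{short}
Let $L^{\le3}N\subseteq LN$ consist of the cocycles of length at most $3$ in every direction. Then $\holim\bK N$ is a retract of $\bK L^{\le3}N$, and every element of $H_0(N)$ is the class of an object of $L^{\le3}N$. There is a cubical diagram for which the cocycles of length at most $2$ do not generate $H_0(N)$.
\end{theorem}

\begin{remark}
When $J$ is empty, $LN=N^\emptyset$ and $DN=0$. For an exact functor between exact categories, Theorem \ref{exact} then gives a sequence whose terms are isomorphic to those of Grayson's, by Theorem \ref{compare} and \cite{Tur}.

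Theorem \ref{short} also applies to $\pi_n\holim KN$. That group is $\pi_0$ for the diagram with $n$ more directions whose value is $N^{S\cap J}$ when $S$ contains all the new directions, and $0$ otherwise.
\end{remark}

Outside the proof of Theorem \ref{exact} we use the following facts. We regard $\bK$ as a functor to the $\infty$-category of spectra that turns natural isomorphisms into coherent homotopies.
\begin{itemize}
\item[(K1)] The groups $\pi_q\bK$ are additive on short exact sequences of functors, take naturally weakly equivalent functors to equal maps, and commute with filtered colimits. A functor inducing an equivalence on $\cT$ induces one on $\bK$.
\item[(K2)] Given $p:\cE\to\cB$, let $\cE^p$ consist of the objects with acyclic image. Suppose $\cT\cE/\cT\cE^p\to\cT\cB$ is fully faithful, and every object of $\cT\cB$ is a summand of one in its image. Then $\bK\cE^p\to\bK\cE\to\bK\cB$ is a fiber sequence.
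\item[(K3)] For any family of complicial categories, $\bK(\prod_i\cC_i)\simeq\prod_i\bK\cC_i$.
\end{itemize}
The first two are the additivity, approximation, localization and cofinality theorems; see \cite{Wal} and \cite[\S3.2]{Sch}. For the third see \cite{Car}, \cite[Theorem 1.3]{KW19}, and \cite[Theorem 2.38]{BKW}.

\section{Diagrams of arbitrary shape}\label{shapesec}

Let $I$ be a small category and $i\mapsto\cN_i$ a functor from $I$ to complicial categories. The following construction is a cubical subdivision of Segal's unravelling of $I$ \cite{Seg}.

A \emph{cell} is a triple $c=(\alpha,\sigma,x)$, where $\emptyset\ne\alpha\subseteq\sigma\subset\NN$ are finite sets and $x$ is a functor from the ordered set $\sigma$ to $I$. Its set of directions is $S(c)=\sigma\setminus\alpha$, and we put $\cN_c=\cN_{x(\max\sigma)}$. For $j\in S(c)$ it has two faces,
\[ c_j^0=(\alpha,\sigma\setminus j,x|_{\sigma\setminus j}),\qquad c_j^1=(\alpha\cup j,\sigma,x), \]
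and $x$ supplies functors $\cN_{c_j^\eps}\to\cN_c$. Define a cubical diagram with $J=\NN$ by
\[ N^S=\prod_{S(c)=S}\cN_c, \]
where the $c$-component of $\delta_j^\eps Y$ is the image of the $c_j^\eps$-component of $Y$. We set $H_n(\cN)=H_n(N)$, and similarly for maps. A cocycle thus assigns a binary multicomplex to each cell, augmented by those assigned to its faces.

\begin{lemma}\label{shape}
There is a natural equivalence $\holim\bK N\simeq\holim_{i\in I}\bK\cN_i$.
\end{lemma}

\begin{proof}
Let $\cX(I)$ be the poset of cells under the face relation. Explicitly, $(\alpha,\sigma,x)\le(\alpha',\sigma',x')$ when $\alpha\supseteq\alpha'$, $\sigma\subseteq\sigma'$ and $x=x'|_\sigma$. Each arrow $S\to S(c)$ of $\square_\NN$ determines exactly one face of $c$, so $\cX(I)\to\square_\NN$ is a discrete fibration. Homotopy right Kan extension along it is the product over the fibers. By (K3), $\holim\bK N\simeq\holim_{c\in\cX(I)}\bK\cN_c$.

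The functor $\cX(I)\to I$, $c\mapsto x(\max\sigma)$, has comma category $\cX(I/i)$ over $i$. By \cite[XI.9.2]{BK} it suffices to show that this nonempty poset is contractible. Given a finite subposet, choose $m$ larger than every integer occurring in it, and extend each $x$ by sending $m$ to the terminal object of $I/i$. The natural inequalities
\[ (\alpha,\sigma)\le(\alpha,\sigma\cup m)\ge(\alpha\cup m,\sigma\cup m)\le(\{m\},\sigma\cup m)\ge(\{m\},\{m\}) \]
show that the inclusion of the subposet is null-homotopic.
\end{proof}

\begin{corollary}
Theorems \ref{exact}, \ref{compare} and \ref{short} apply to diagrams of exact or complicial categories indexed by any small category $I$, with $\holim_{i\in I}\bK\cN_i$ in place of $\holim\bK N$. \qed
\end{corollary}

Taking $I$ to be a group $G$, we get presentations of the groups $\pi_n(K\cN)^{hG}$. Taking $I=\NN^{\rm op}$ gives presentations of the continuous $K$-groups $\pi_n\holim_mK(R/\mathfrak a^m)$. A constant diagram gives a presentation of the group of homotopy classes of maps from $BI$ to the $K$-theory space of $\cN$, and every CW complex is homotopy equivalent to some $BI$.

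\section{Facts about paths}\label{pathsec}

The first lemma is a form of the criterion of Heller and Swan. The proof follows the one given in \cite{G13}.

\begin{lemma}\label{heller}
There is a path from $A_0$ to $A_1$ if and only if $[A_0]=[A_1]$ in $K_0\cC$.
\end{lemma}

\begin{proof}
Both ends of a path $X$ have class $\sum_a(-1)^{a-1}[X^a]$. For the converse, write $A_0\sim A_1$ when there is a path. This relation is symmetric, is compatible with direct sums, and holds when there is a weak equivalence $A_0\to A_1$.

It is also cancellative. Let $X$ be a path from $A_0\oplus Z$ to $A_1\oplus Z$. Put $A_0\oplus A_1\oplus Z$ in degree $1$ and $X^a$ in degree $a+1$. As $\eps$-complex take the sum of $1:A_\eps\to A_\eps$ and the $(1-\eps)$-complex of $X$ moved up one degree. This is a path from $A_0$ to $A_1$. Transitivity follows, since $A\sim B\sim C$ gives $A\oplus B\sim C\oplus B$.

A short exact sequence $A'\to A\to A''$ gives two short exact sequences
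\[ A\to A\oplus A''\to A'',\qquad A'\oplus A''\to A\oplus A''\to A'', \]
so $A\sim A'\oplus A''$. In particular $A\oplus A[1]\sim\Cone(1_A)\sim0$. The equivalence classes therefore form a group in which the defining relations of $K_0\cC$ hold.
\end{proof}

\begin{lemma}\label{KP}
The functor $(s,\Delta):\cC\times C^q\cC\to P\cC$ induces an isomorphism on $K_0$ and an equivalence on $\bK$.
\end{lemma}

\begin{proof}
Let $h$ be $K_0$ or $\pi_q\bK$. For $K_0$ the instances of (K1) used below are immediate from the presentation. Let $P_k$ consist of the paths of length at most $k$. Every object of $P_0$ is acyclic.

For $k\ge1$ and $Z\in\cC$ define $c_kZ\in P_k$ as follows. At each position take one copy of $Z$ for each word in the arrows $u_\eps,d_\eps$ that leads from that position to degree $k$ and has alternating subscripts. This gives one copy at each end, one in degree $k$, and two in each degree in between. An arrow acts by the identity from the copy indexed by a word starting with that arrow to the copy indexed by the rest of the word, and by zero otherwise. Each $\eps$-complex is a sum of complexes $1:Z\to Z$, so $c_kZ$ is a path. Note that $c_1=s$.

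For $X\in P_k$ the words define a natural map $X\to c_kX^k$, which is the identity in degree $k$. Its mapping fiber has an acyclic entry in degree $k$. Replacing that entry by $0$ gives a weakly equivalent quotient $X'\in P_{k-1}$. By additivity the identity of $hP_k$ is the sum of the maps induced by $X\mapsto X'$ and $X\mapsto c_kX^k$. Also $X'=X$ for $X\in P_{k-1}$. Hence
\[ 0\to hP_{k-1}\to hP_k\to h\cC\to0 \]
is split exact, the surjection being $X\mapsto X^k$.

The same argument applies for $k\ge2$ to the category $C^q_k$ of acyclic complexes in degrees $1,\dots,k$, with $1:Z\to Z$ in degrees $k-1,k$ in place of $c_kZ$. Moreover $hC^q_1=0$. By induction and the five lemma, $h\cC\oplus hC^q_k\to hP_k$ is bijective for all $k\ge1$. Now pass to the colimit.
\end{proof}

\begin{lemma}\label{delay}
Let $Y$ be a path, and let $f_\eps:A_\eps\to Y_\eps$ be maps with $[A_0]=[A_1]$. Then there is a map of paths $X\to Y$ whose ends are $f_0$ and $f_1$.
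\end{lemma}

\begin{proof}
Choose a path $Z$ from $A_0$ to $A_1$ and an even $k\ge2$ bounding the length of $Y$. Put $X_\eps=A_\eps$, put $X^a=A_0\oplus A_1$ for $1\le a\le k$, and put $X^{k+a}=Z^a$ with the differentials of $Z$.

Read subscripts modulo $2$. On the copy of $A_\eta$ in degree $a\le k$, let the arrow with subscript $\eta+a$ be the identity to the next copy if $a<k$, and the map $u_\eta:A_\eta\to Z^1$ if $a=k$. For $a\ge1$ let the other arrow vanish on that copy. The $\eps$-complex of $X$ is then a sum of identity complexes and the $\eps$-complex of $Z$ moved up $k$ degrees, so $X$ is a path.

Map the copy of $A_\eta$ in degree $a\ge1$ to $Y^a$ by $d_{\eta+a-1}\cdots d_{\eta+1}u_\eta f_\eta$, and map each $Z^a$ by zero. This commutes with all arrows, because consecutive arrows of $Y$ with equal subscripts compose to zero and $Y^a=0$ for $a>k$.
\end{proof}

\section{Facts about fibrations}

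\begin{definition}
The \emph{kernel} of $p:\cE\to\cB$ is the category $\cE^0$ of objects $X$ with $pX=0$. We call $p$ a \emph{fibration} if it satisfies two conditions.
\begin{itemize}
\item[(a)] Every map $f:B\to pY$ with $[B]\in p(K_0\cE)$ equals $pg$ for some $g:X\to Y$.
\item[(b)] The functor $\cT\cE^0\to\cT\cE^p$ is an equivalence.
\end{itemize}
\end{definition}

\begin{lemma}\label{fibration}
If $p$ is a fibration, then $K_0\cE^0\to K_0\cE\to K_0\cB$ is exact, and $\bK\cE^0\to\bK\cE\to\bK\cB$ is a fiber sequence.
\end{lemma}

\begin{proof}
Let $\cT'\subseteq\cT\cB$ consist of the objects with class in $p(K_0\cE)$. It is triangulated, and it is dense because it contains every $B\oplus B[1]$. We claim that $\cT\cE/\cT\cE^p\to\cT'$ is an equivalence.

It is essentially surjective by (a) with $Y=0$. It reflects isomorphisms by the definition of $\cE^p$. A morphism $pX\to pY$ in $\cT'$ is a fraction $pX\xleftarrow{\sim}B\to pY$. Lifting $B\to p(X\oplus Y)$ by (a) gives a fraction representing a preimage, so the functor is full. If $g:X\to Y$ maps to zero, then $Y\to\Cone(g)$ maps to a split monomorphism. Lifting a retraction shows that $Y\to\Cone(g)$ is itself split, so $g=0$. This proves the claim.

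The sequence $K_0\cT\cE^p\to K_0\cT\cE\to K_0\cT'$ of a Verdier quotient is exact, and $K_0\cT'\to K_0\cT\cB$ is injective since $\cT'$ is dense \cite[Corollary 2.3]{Tho}. Both of these facts are elementary. With (b) they give the first assertion. The second follows from (K1) and (K2).
\end{proof}

\begin{lemma}\label{eqfib}
The projection $\Eq(F_0,F_1)\to\cM$ is a fibration with kernel $B^q\cN$. Its image on $K_0$ is $\{x\in K_0\cM: F_0x=F_1x\}$.
\end{lemma}

\begin{proof}
The image is given by Lemma \ref{heller}. Condition (a) follows by applying Lemma \ref{delay} to $F_0f$ and $F_1f$. If $M$ is acyclic, replacing $M$ by $0$ in $(M,X)$ gives a natural weakly equivalent subobject lying in the kernel. This proves (b).
\end{proof}

\section{Proof of exactness, part 1}

\begin{lemma}\label{five}
For every functor $F:\cM\to\cN$ of complicial categories, the sequence
\[ K_0\Om\cM\to K_0\Om\cN\to K_0\Om[F]\to K_0\cM\to K_0\cN \]
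obtained from $[0\to\cM]\to[0\to\cN]\to[F]\to[\cM\to0]\to[\cN\to0]$ is exact.
\end{lemma}

\begin{proof}
We have $B[1_\cC]=P\cC$, so $K_0\Om[1_\cC]=0$ by Lemma \ref{KP}. The three composites factor through the groups of $1_\cM$, $1_0$ and $1_\cN$ respectively, so they vanish.

Exactness at $K_0\cM$ is Lemma \ref{heller}. Suppose next that $x\in K_0B[F]$ maps to zero in $K_0\cM$. Then $x-\Delta\top x$ maps to zero in $K_0(\cM^2)$, so it comes from $K_0B^q\cN$ by Lemmas \ref{fibration} and \ref{eqfib}. This is exactness at $K_0\Om[F]$.

For the remaining spot we use squares. Let $\Sq\cN$ be the category of paths in $P\cN$ whose two ends $y_0,y_1$ are loops. Taking ends in the other direction gives two more loops $x_0,x_1$. By Lemma \ref{eqfib}, the functor $(y_0,y_1):\Sq\cN\to(B^q\cN)^2$ is a fibration. An object of its kernel is a path in $B^q\cN$ from $x_0$ to $x_1$, so it has $[x_0]=[x_1]$. By Lemma \ref{fibration} we conclude:
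\begin{equation}\label{sq}
[x_0]-[x_1]\in K_0B^q\cN\ \text{ depends only on }y_0\text{ and }y_1.
\end{equation}

Now let $V\in B^q\cN$ have class zero in $K_0\Om[F]$. Since $\top$ splits $\Delta$, we have $[V]=\Delta\top[V]$ in $K_0B[F]$. Adding $\Delta\top V[1]$ to $V$ does not change its class in $K_0\Om\cN$, so we may assume $[V]=0$ in $K_0B[F]$. Choose a path $W$ in $B[F]$ from $V$ to $0$. By Lemma \ref{KP}, its class in $K_0PB[F]$ is that of a diagonal loop. After adding the shift of that loop to $W$, we may assume $[W]=0$.

The two components $U_0,U_1\in P\cM$ of $W$ are loops, and both have class zero in $K_0P\cM$. By Lemma \ref{heller} there is $W'\in\Sq\cM$ with $y_\eps W'=U_\eps$. The component of $W$ in $\cN$ is an object of $\Sq\cN$ with $y_\eps=FU_\eps$, $x_0=V$ and $x_1=0$. Comparing it with $FW'$ by \eqref{sq} gives $[V]=F([x_0W']-[x_1W'])$.
\end{proof}

\section{Proof of exactness, conclusion}

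\begin{lemma}\label{projector}
There are functors $E:LN\to LN$, $\rho:LN\to DN$ and $Z:DN\to LN$, natural in $N$ up to isomorphism, such that
\[ E\cong1\oplus\Delta\rho,\qquad E\Delta\cong Z\oplus Z[1]. \]
\end{lemma}

\begin{proof}
Define $r:P\cC\to C^q\cC$ by sending $X$ to the complex
\[ \Cone(u_0)\to X^2\to X^3\to\cdots \]
with differential induced by $d_0$. Then $r\Delta\cong1$. For $j\in J$ define $e_j:LN\to D_jN\subseteq LN$ as follows. If $j\notin S$ then $(e_jV)_S=0$. If $j\in S$ then $(e_jV)_S$ is the result of applying $\Delta r$ to $V_S$ in direction $j$. The $e_j$ commute up to natural isomorphism, and $e_j\cong1$ on $D_jN$.

For a finite set $U\subseteq J$ let $e_U$ be the composite of the $e_j$ with $j\in U$, the smallest $j$ being applied last. Then $(e_UV)_S=0$ unless $U\subseteq S$. So the sum
\[ EV=\bigoplus_Ue_UV[\#U] \]
is locally finite. The term with $U=\emptyset$ is $V$. Let the $j$-th component of $\rho V$ be the sum of the terms with $\min U=j$. This gives the first isomorphism.

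For $Y_j\in D_jN$ and $j\notin U$ we have $e_{U\cup j}Y_j\cong e_UY_j$. Pairing the terms for $U$ and $U\cup j$ gives the second isomorphism, with $Z(Y)$ the locally finite sum $\bigoplus_j\bigoplus_{U\not\ni j}e_UY_j[\#U]$.
\end{proof}

On each of the groups we use, direct sums of functors induce sums of maps and the shift induces $-1$. So the induced maps satisfy $E=1+\Delta\rho$ and $E\Delta=0$. It follows that
\begin{equation}\label{idem}
E\text{ induces an idempotent whose kernel is the image of }\Delta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{exact}]
Apply Lemma \ref{five} to the functor $(B^q)^nLF$. The resulting sequence is natural, so it carries commuting idempotents: $E$, and $1-\Delta\top$ in each of the $n$ loop directions. The image of their product is a direct summand, and is therefore exact. By \eqref{idem} that summand is
\[ H_{n+1}(M)\to H_{n+1}(N)\to H_n[F]\to H_n(M)\to H_n(N). \]
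These sequences overlap in two terms, and together they form the long exact sequence.
\end{proof}

\section{Proof of the comparison, part 1}

\begin{lemma}\label{square}
\leavevmode
\begin{enumerate}
\item For $F_0,F_1:\cM\to\cN$, the natural map
\[ \bK\Eq(F_0,F_1)\to\bK\cM\times^h_{\bK\cN\times\bK\cN}\bK P\cN \]
is an equivalence.
\item For $F:\cM\to\cN$, the cofiber of the split map $\bK C[F]\to\bK B[F]$ is naturally equivalent to $\fib(\bK F)$.
\item There are natural isomorphisms $K_0\Om^n\cC\cong\pi_nK\cC$ and $K_0\Om[\Om^nF]\cong\pi_n\fib(KF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{eqfib}, both $\Eq(F_0,F_1)\to\cM$ and $P\cN\to\cN^2$ are fibrations with kernel $B^q\cN$. So the two sides have the same fiber over $\bK\cM$. In the connective case we must also compare their images in $K_0\cM$. Both are $\{x:F_0x=F_1x\}$, by the same lemma.

(2) Part (1) and Lemma \ref{KP} give
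\[ \bK B[F]\simeq(\bK\cM\times^h_{\bK\cN}\bK\cM)\oplus\bK C^q\cN. \]
An object $FM\to X^1\to\cdots$ of $C[F]$ receives a natural map from the object $1:FM\to FM$. The cone of this map is naturally weakly equivalent to an object of $C^q\cN$. By additivity, $\bK C[F]\simeq\bK\cM\oplus\bK C^q\cN$. Under these equivalences $\Delta$ is the diagonal on the first summand and the identity on the second. The cofiber of that diagonal is $\fib(\bK F)$.

(3) For $0\to\cC$, part (2) identifies the split cofiber of $KC^q\cC\to KB^q\cC$ with $\Om K\cC$, naturally in $\cC$. Apply this $n$ times, and then apply (2) to $(B^q)^nF$.
\end{proof}

Let $\Lambda_J$ be the twisted arrow category of $\square_J$. Its objects are the arrows $t:S\to T$, and a morphism shrinks $S$ and enlarges $T$. The functors $\partial_j^\eps$ and $\delta_j^\eps$ make
\[ \cP(t)=P^SN^T \]
a diagram on $\Lambda_J$. A cocycle $V$ gives a compatible family of objects $t_*V_S\in\cP(t)$, so there is a natural map
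\[ \theta:\bK LN\to\holim_{\Lambda_J}\bK\cP. \]

\begin{lemma}\label{finite}
If $J$ is finite, then $\theta$ is an equivalence.
\end{lemma}

\begin{proof}
The case $J=\emptyset$ is trivial. Otherwise pick $j\in J$, and define diagrams on $\square_{J\setminus j}$ by $N'(S)=N^S$ and $N''(S)=N^{S\cup j}$. Acyclicity is checked entrywise and there are only finitely many $S$, so $PLN''=LPN''$. Hence
\[ LN=\Eq(\delta_j^0,\delta_j^1:LN'\to LN''). \]
By Lemma \ref{square}(1), $\bK LN$ is the homotopy pullback of
\[ \bK LN'\to\bK LN''\times\bK LN''\leftarrow\bK LPN''. \]
On the other hand $\Lambda_J=\Lambda_{J\setminus j}\times\Lambda_{\{j\}}$. The factor $\Lambda_{\{j\}}$ is a poset with two minimal elements, each below both of two maximal elements. A homotopy limit over it is a homotopy pullback of exactly the displayed form. Now apply the inductive hypothesis to $N'$, $N''$ and $PN''$.
\end{proof}

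\section{Proof of the comparison, part 2}\label{towersec}

\begin{lemma}\label{infinite}
The map $\theta$ is an equivalence for every $J$.
\end{lemma}

\begin{proof}
We may assume $J=\NN$. Put $L=LN$, and let $L_m$ be the category of cocycles for the restriction of $N$ to the subsets of $\{1,\dots,m\}$. The category $\Lambda_\NN$ is the increasing union of the $\Lambda_{\{1,\dots,m\}}$. By Lemma \ref{finite} it therefore suffices to prove that $\bK L\to\holim_m\bK L_m$ is an equivalence. As in the preceding proof, each $L_{m+1}\to L_m$ has the form considered in Lemma \ref{eqfib}, so it is a fibration.

We first establish a lifting property. Let $x_k\in K_0L_k$, for $k\ge m$, be a compatible sequence. Let $Y\in L$, and let $B_m\to Y|_m$ be a map with $[B_m]=x_m$. Since $x_m$ comes from $K_0L_{m+1}$, this map lifts to some $B'\to Y|_{m+1}$. By Lemma \ref{fibration}, $x_{m+1}-[B']$ is the class of an object $B''$ of the kernel. So $B'\oplus B''\to Y|_{m+1}$, taken to be zero on $B''$, is a lift whose source has class $x_{m+1}$. Continuing, we get a lift $X\to Y$ in $L$ with $[X|_k]=x_k$ for all $k\ge m$.

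This has two consequences. Taking $Y=0$ shows that $K_0L\to\lim_mK_0L_m$ is surjective. Taking the $x_k$ to come from a class in $K_0L$ shows that $L\to L_m$ satisfies condition (a). It also satisfies (b). Indeed, if $V|_m$ is acyclic, then replacing by $0$ all entries prescribed by $V|_m$ gives a natural weakly equivalent subobject in the kernel. Writing $\cF_m$ for the kernel, we obtain a tower of fiber sequences
\[ \bK\cF_m\to\bK L\to\bK L_m. \]

Next we show that the homotopy limit of the $\bK\cF_m$, formed in all spectra, vanishes. On $\prod_m\cF_m$ define functors
\[ (\tau X)_m=X_{m+1},\qquad(\Sigma X)_m=\bigoplus_{k\ge m}X_k. \]
The sum is locally finite, since $X_k$ vanishes at $S$ once $S\subseteq\{1,\dots,k\}$. We have $\Sigma\cong1\oplus\tau\Sigma\cong1\oplus\Sigma\tau$. So $1-\tau$ is bijective on $\pi_q\bK(\prod_m\cF_m)$, which is $\prod_m\pi_q\bK\cF_m$ by (K3). Thus $\lim$ and $\lim^1$ of $\pi_q\bK\cF_m$ vanish for all $q$, as required.

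Let $G_m$ be the cofiber of $\bK\cF_m\to\bK L$. We have shown that $\bK L\simeq\holim_mG_m$. In the nonconnective case $G_m\simeq\bK L_m$, and we are done. In the connective case $G_m\to KL_m$ is an isomorphism on $\pi_q$ for $q>0$, and it identifies $\pi_0G_m$ with the image of $K_0L$. The surjectivity proved above gives $\lim\pi_0G_m=\lim K_0L_m$. By the Milnor sequence, $\holim G_m\to\holim KL_m$ is an isomorphism on $\pi_q$ for all $q\ge0$.
\end{proof}

\section{Proof of the comparison, conclusion}

\begin{proof}[Proof of Theorem \ref{compare}]
For a finite set $U\subseteq J$ and $t:S\to T$, put
\[ \cQ_U(t)=\begin{cases}(C^q)^UN^T&\text{if }U\subseteq S,\\0&\text{otherwise.}\end{cases} \]
This is a diagram on $\Lambda_J$. Since $\partial_\eps s=1$ and $\partial_\eps\Delta=0$, we get a map of diagrams $\cQ_U\to\cP$ by using $\Delta$ in the directions in $U$ and $s$ in the other directions in $S$. Lemma \ref{KP}, applied once in each direction, shows that
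\begin{equation}\label{decomp}
\bigoplus_U\bK\cQ_U\to\bK\cP
\end{equation}
is an equivalence of diagrams. At each $t$ the sum is finite.

We have $\cQ_\emptyset(t)=N^T$. The functor $\Lambda_J\to\square_J$, $t\mapsto T$, preserves homotopy limits under restriction, because its comma categories are the twisted arrow categories of the contractible categories $\square_J/T$. So Lemma \ref{infinite} gives a natural decomposition
\[ \bK LN\simeq\holim\bK N\ \oplus\ R(N),\qquad R(N)=\holim_{\Lambda_J}\bigoplus_{U\ne\emptyset}\bK\cQ_U. \]
Let $\gamma$ be the projection to the first summand, and $\iota$ its inclusion.

To identify the image of $\Delta$, put $\cD_j(t)=P^{S\setminus j}C^qN^T$ if $j\in S$, and $\cD_j(t)=0$ otherwise. In the factor $\Lambda_{\{j\}}$ this diagram is supported at one minimal element, so its homotopy limit in that factor is its value there. Applying Lemma \ref{infinite} in the remaining directions gives $\bK D_jN\simeq\holim\bK\cD_j$. By (K3),
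\[ \bK DN\simeq\holim_{\Lambda_J}\bigoplus_j\bK\cD_j, \]
where again the sum is finite at each $t$. Under this equivalence, $\Delta$ is induced by the direct sum functors $\prod_j\cD_j(t)\to\cP(t)$.

Just as in \eqref{decomp}, we have $\bK\cD_j\simeq\bigoplus_{U\ni j}\bK\cQ_U$, and $\bK\cD_j\to\bK\cP$ is the inclusion of these summands. So $\bigoplus_j\bK\cD_j\to\bK\cP$ factors through $\bigoplus_{U\ne\emptyset}\bK\cQ_U$. The factored map has a natural section, which sends the summand for $U$ to its copy in $\bK\cD_{\min U}$. Therefore $\bK\Delta$ is a naturally split epimorphism $\bK DN\to R(N)$ followed by the inclusion of $R(N)$. This proves (1).

By Lemma \ref{square}(3),
\begin{align*}
H_n(N)&\cong\coker(\pi_nKDN\to\pi_nKLN),\\
H_n[F]&\cong\coker(\pi_n\fib KDF\to\pi_n\fib KLF).
\end{align*}
The decomposition and the section above are natural in $N$, so these cokernels are the groups stated in (2). The maps in Theorem \ref{exact} are induced by the maps of arrows in Lemma \ref{five}. On homotopy fibers those maps of arrows induce the long exact homotopy sequence, up to sign. This proves (2).

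Finally, by (K1) and \eqref{idem}, the group $\pi_q\bK L^\natural N$ is the quotient of $\pi_q\bK LN$ by the image of $\Delta$. By (1), the composite $\holim\bK N\xrightarrow{\iota}\bK LN\to\bK L^\natural N$ is an equivalence. This proves (3).
\end{proof}

\section{Short cocycles}\label{shortsec}

\begin{lemma}\label{three}
There is a functor $\Theta:P\cC\to P\cC$, natural in $\cC$ up to coherent isomorphism, that preserves both ends and takes values in paths of length at most $3$.
\end{lemma}

\begin{proof}
For a path $X$, let $Y^a_\eps$ be the total object of $(X^a\to X^{a+1}\to\cdots,\,d_\eps)$, normalized so that $X^b$ contributes $X^b[1-b]$. There are short exact sequences $Y_\eps^{a+1}\to Y^a_\eps\to X^a[1-a]$, and $u_\eps$ induces a weak equivalence $X_\eps\to Y^1_\eps$. Form the finite sums
\[ R_\eps=\bigoplus_{a\ge1}Y^a_\eps,\qquad R'_\eps=\bigoplus_{a\ge2}Y^a_\eps,\qquad G=\bigoplus_{a\ge1}X^a[1-a]. \]
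Let the $\eps$-complex of $\Theta X$ be the sum of three acyclic complexes:
\begin{itemize}
\item $X_\eps\to R_\eps\to R'_\eps$ in degrees $0,1,2$, formed from $X_\eps\to Y^1_\eps$ and the projection;
\item the sum $R'_\eps\to R_\eps\to G$ of the short exact sequences above, in degrees $1,2,3$;
\item the identity map of $R_{1-\eps}\oplus R'_{1-\eps}$, in degrees $1,2$.
\end{itemize}
For both values of $\eps$, the terms in degrees $1$ and $2$ are $R_0\oplus R_0'\oplus R_1\oplus R_1'$, and the term in degree $3$ is $G$. So $\Theta X$ is a path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Applying $\Theta$ in every direction gives an endomorphism of the diagram $\cP$, and with it a functor $\Theta:LN\to L^{\le3}N$. Consider the composite
\[ \holim\bK N\xrightarrow{\iota}\bK LN\xrightarrow{\Theta}\bK L^{\le3}N\to\bK LN\xrightarrow{\gamma}\holim\bK N. \]
It is the homotopy limit of an endomorphism of the diagram $\bK\cQ_\emptyset$. At each $t$, the projection $\bK\cP(t)\to\bK\cQ_\emptyset(t)$ in \eqref{decomp} agrees on homotopy groups with the functor that takes the end $\partial_0$ in every direction. That functor is unchanged by $\Theta$. So the endomorphism is an equivalence at each $t$, and the composite is an equivalence. This gives the retraction. It also shows that $K_0L^{\le3}N\to H_0(N)$ is onto, and every element of $K_0L^{\le3}N$ is the class of an object.

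For the last assertion let $k=\mathbb F_2$, and let $\cC$ be the complicial category of $\ZZ/2$-graded complexes of finite dimensional $k$-vector spaces, with quasi-isomorphisms. Take $J=\{1\}$, $N^\emptyset=0$ and $N^{\{1\}}=\cC$. Cocycles are then loops, and $H_0(N)\cong K_1\cC$.

A loop of length at most $2$ is a pair of quasi-isomorphisms $X^1\rightrightarrows X^2$. Choose a quasi-isomorphism from the homology of $X^1$ to $X^1$, and one from $X^2$ to its homology. Composing with these does not change the class of the loop, so we may assume that $X^1$ and $X^2$ have zero internal differential. The loop then comes from a loop of bounded $\ZZ$-graded complexes by reducing degrees modulo $2$. Its class lies in the image of $K_1(\mathbb F_2)=0$.

It remains to see that $K_1\cC\ne0$. Let $\cA$ be the category of finite semifree dg modules over $k[t]$, where $t$ has degree $2$ and zero differential. Inverting $t$ identifies $\cT\cC$ with the Verdier quotient of $\cT\cA$ by the subcategory $\cT\cA'$ of modules with finite dimensional homology. So (K2) gives an exact sequence $K_1\cC\to K_0\cA'\to K_0\cA$. The cone of $t:k[t][-2]\to k[t]$ has class zero in $K_0\cA$. Its class in $K_0\cA'$ is nonzero, because its homology has Euler characteristic $1$. Hence $K_1\cC\ne0$.
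\end{proof}

\end{document}
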